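\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[text={165mm,240mm},centering]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\A}{\mathcal A}
\newcommand{\Wr}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\ldb}{\mathopen{\{\!\!\{}}
\newcommand{\rdb}{\mathclose{\}\!\!\}}}
\newcommand{\lsb}{\mathopen{[\![}}
\newcommand{\rsb}{\mathclose{]\!]}}

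\begin{document}

\title{A Double Poisson Algebra Structure on Wrapped Fukaya Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a Weinstein manifold, or any non-degenerate Liouville manifold, with $c_1(M)=0$. We prove that the dual of the bar construction of its wrapped Fukaya category becomes a strict differential graded double Poisson algebra once an acyclic complex of free generators is adjoined. The bracket is constant on generators. On closed Lagrangians nothing is adjoined, and one obtains the bracket of Chen, Her, Sun and Yang. The proof is a Darboux theorem which strictifies every pre-Calabi-Yau category with morphism spaces of countable dimension.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The aim of this paper is to put a strict noncommutative Poisson structure on Fukaya categories that contain non-compact Lagrangian submanifolds. We first review the compact case.

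A double Poisson bracket on an associative algebra $R$, in the sense of Van den Bergh \cite{VdB}, is an operation $R\otimes R\to R\otimes R$ obeying suitable forms of skew-symmetry, the Leibniz rule and the Jacobi identity. The basic example is the path algebra of a doubled quiver. There the bracket of two arrows is a constant, and the induced Lie bracket on $R/[R,R]$ is that of Kontsevich \cite{Ko}. Following \cite{BCER}, Chen, Her, Sun and Yang \cite[Theorem A]{CHSY} gave a bracket of this constant kind on $B(\Fuk(M))^\vee$. Here $\Fuk(M)$ is the Fukaya category of \emph{closed} Lagrangians in an exact symplectic manifold with $c_1(M)=0$, and $B(-)^\vee$ is the dual of the bar construction.

Their argument uses a duality between finite dimensional Floer complexes, for which the counts of disks are strictly cyclically invariant. The usual perturbations do not ensure this invariance, but cyclic models are now available. Ganatra \cite{Ga} obtained one by combining his proper Calabi-Yau structure on $\Fuk(M)$ with the formal Darboux theorem of Kontsevich and Soibelman \cite{KS}. For compact symplectic manifolds, see Abouzaid, Fukaya, Oh, Ohta and Ono \cite{AFOOO}.

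For non-compact Lagrangians the duality is lost. Wrapped Floer cohomology is usually infinite dimensional, so the wrapped Fukaya category has no cyclic model. The best substitute we know of is a structure up to homotopy. If $M$ is non-degenerate, Ganatra \cite{Ga} proved that the wrapped category is smooth Calabi-Yau. By Kontsevich, Takeda and Vlassopoulos \cite{KTV1,KTV2} it is then \emph{pre-Calabi-Yau}; see also Yeung \cite{Ye} and Pridham \cite{Pr}. This gives a double bracket on the dual bar construction whose Jacobi identity holds only up to an infinite tower of higher brackets. It is well understood how a strict structure gives a pre-Calabi-Yau one \cite{IKV,FH,LV}. The usual way back, by a bar-cobar resolution, is unavailable for operations with several outputs (see the introduction of \cite{FH}).

We show that the tower can be removed. Following Chekanov \cite{Ch}, we call the free adjunction of an acyclic complex of generators a \emph{stabilization}.

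\begin{maintheorem}[Theorem \ref{thm:wrapped}]\label{thm:A}
Let $M$ be a non-degenerate Liouville $2d$-manifold with $c_1(M)=0$, for instance a Weinstein manifold with $c_1(M)=0$. Let $\Wr$ be a minimal model of its wrapped Fukaya category. Then a stabilization of $B(\Wr)^\vee$ is a differential graded double Poisson algebra of degree $d-2$, with the following properties.
\begin{enumerate}
\item The bracket is constant on a set of free generators, and it represents the pre-Calabi-Yau structure of $\Wr$.
\item No new generator begins or ends at a closed Lagrangian. Discarding the non-compact Lagrangians gives the double Poisson algebra of \cite{CHSY} for a cyclic minimal model of $\Fuk(M)$.
\item If some wrapped Floer cohomology group is infinite dimensional, the stabilization cannot be omitted: no model of $\Wr$ has a constant non-degenerate bracket on its dual bar construction.
\end{enumerate}
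\end{maintheorem}

The degree appears as $2-d$ in \cite{CHSY}, where a functional is graded by the degree of its argument. Theorem \ref{thm:A} comes from an algebraic result that assumes no smoothness, properness or non-degeneracy.

\begin{maintheorem}[Theorem \ref{thm:darboux} and Proposition \ref{prop:unique}]\label{thm:B}
Let $\A$ be a pre-Calabi-Yau category of dimension $d$ whose morphism spaces have at most countable dimension. After a stabilization, its structure is gauge equivalent to a strict differential graded double Poisson structure of degree $d-2$ with constant bracket. Once the linear part of the equivalence is fixed, this double Poisson algebra is unique up to isomorphism.
\end{maintheorem}

As corollaries we obtain a strict DG Lie algebra of cyclic words computing the cyclic cohomology of $\Wr$, and a strict double Poisson model for the Fukaya-Seidel category of a Lefschetz fibration.

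The proof has two parts. We first attach a half-line of generators to each generator on which the constant part of the bracket degenerates. This is an algebraic version of an idea from field theory, due to Butson and Yoo \cite{BY} and Rabinovich \cite{Ra}: a degenerate theory is the boundary of a non-degenerate theory on a half-line. Acyclic generators were also used to repair a pairing by Lambrechts and Stanley \cite{LS}. We then remove the higher brackets order by order, in the manner of \cite{KS}. The new pairing is only weakly non-degenerate, so the usual Poincar\'e lemma does not apply. Its replacement, Lemma \ref{lem:poincare}, is the main technical point.

Section \ref{sec:alg} sets up the algebra and proves Theorem \ref{thm:B}. Section \ref{sec:fuk} recalls the facts we need about wrapped Fukaya categories, proves Theorem \ref{thm:A}, and treats cotangent bundles and Lefschetz fibrations. The convergence statement, Lemma \ref{lem:bracket}, is proved in Appendix \ref{app}.

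\begin{convention}
The ground field $k$ has characteristic zero, gradings are cohomological, and A$_\infty$ categories are small. We put $e=d-2$.
\end{convention}

\section{Pre-Calabi-Yau categories and the double Poisson bracket}\label{sec:alg}

We describe the completed path algebras in which we work, express pre-Calabi-Yau structures in terms of them, and then construct the strict bracket.

\subsection{Path algebras and constant double brackets}

\begin{definition}[Double Poisson algebra; \cite{VdB,BCER}]
A \emph{double Poisson bracket of degree $n$} on a graded algebra $R$ is a map $\ldb-,-\rdb:R\otimes R\to R\otimes R$ of degree $n$ such that
\begin{gather*}
\ldb a,bc\rdb=\ldb a,b\rdb c+(-1)^{(|a|+n)|b|}b\ldb a,c\rdb,\qquad
\ldb a,b\rdb=-(-1)^{(|a|+n)(|b|+n)}\ldb b,a\rdb^\circ,\\
\ldb a,\ldb b,c\rdb\rdb_L+(-1)^{(|a|+n)(|b|+|c|)}\sigma\ldb b,\ldb c,a\rdb\rdb_L
+(-1)^{(|c|+n)(|a|+|b|)}\sigma^2\ldb c,\ldb a,b\rdb\rdb_L=0.
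\end{gather*}
Here $R\otimes R$ has the outer bimodule structure, $\circ$ and $\sigma$ are the signed permutations $(12)$ and $(123)$, and $\ldb a,u\otimes v\rdb_L=\ldb a,u\rdb\otimes v$. A derivation $Q$ of $R$ is \emph{Poisson} if
\[
Q\ldb a,b\rdb=\ldb Qa,b\rdb+(-1)^{|Q|(|a|+n)}\ldb a,Qb\rdb .
\]
A \emph{DG double Poisson algebra} is a double Poisson algebra with a Poisson differential.
\end{definition}

As in \cite{CHSY}, our brackets take values in a completed tensor product, which we now specify.

\begin{definition}[Tame series]
An \emph{alphabet} $\Gamma$ is a graded quiver with at most countably many arrows between any two vertices, each arrow being declared either \emph{compact} or \emph{discrete}. Arrows are called \emph{letters} and paths are called \emph{words}. The \emph{itinerary} of a word is its sequence of vertices.

A set of words is \emph{tame} if, for every itinerary and every finite set $F$ of compact letters, it contains only finitely many words with that itinerary whose compact letters all lie in $F$. Let $R(\Gamma)$ be the graded algebra spanned by the homogeneous formal series of words with tame support. We include the empty word $1_X$ at each vertex $X$.
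\end{definition}

Tame series of pairs and triples of words are defined in the same way, and form $R\hat\otimes R$ and $R\hat\otimes R\hat\otimes R$. We write $R_\natural$ for the tame series of closed words modulo signed rotation, and call its elements \emph{cyclic series}. Changing the type of finitely many letters between each pair of vertices does not affect tameness.

In invariant terms, the letters span a Tate vector space, namely a product of lines for the compact letters plus a direct sum of lines for the discrete ones. Then $R(\Gamma)$ is its completed tensor algebra.

\begin{example}\label{ex:bar}
Let $\A$ be an A$_\infty$ category with morphism spaces of at most countable dimension. Choose a homogeneous basis of each $\A(X,Y)$. Let $\Gamma_\A$ have the objects as vertices, and one compact letter of degree $1-|a|$ for each basis vector $a$. All series are tame, and $R(\Gamma_\A)=B(\A)^\vee$, where the bar construction has one empty word per object. The A$_\infty$ structure is a differential on this algebra.
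\end{example}

\begin{definition}[Darboux pairing]
A \emph{Darboux pairing of degree $n$} on $\Gamma$ consists of an involution $x\mapsto x^\dagger$ of the letters which exchanges source and target, and non-zero scalars $\langle x,x^\dagger\rangle$, such that
\[
|x|+|x^\dagger|=-n,\qquad \langle x^\dagger,x\rangle=-(-1)^{|x||x^\dagger|}\langle x,x^\dagger\rangle,
\]
and such that $x$ and $x^\dagger$ are never both compact. We set $\langle x,y\rangle=0$ for $y\ne x^\dagger$.
\end{definition}

For a letter $x$ from $X$ to $Y$, put $\ldb x,y\rdb=\langle x,y\rangle\,1_Y\otimes 1_X$. Skew-symmetry and the Leibniz rule then dictate the formula
\begin{equation}\label{eq:bracket}
\ldb x_1\cdots x_p,\;y_1\cdots y_q\rdb=\sum_{i,j}\pm\langle x_i,y_j\rangle\;
y_1\cdots y_{j-1}x_{i+1}\cdots x_p\otimes x_1\cdots x_{i-1}y_{j+1}\cdots y_q ,
\end{equation}
including its signs. Read on functionals, this is the formula of \cite{BCER,CHSY}.

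\begin{lemma}\label{lem:bracket}
Let $\Gamma$ have a Darboux pairing of degree $n$, and let $R=R(\Gamma)$.
\begin{enumerate}
\item Applied term by term, \eqref{eq:bracket} defines a double Poisson bracket $R\otimes R\to R\hat\otimes R$ of degree $n$.
\item Its composite with multiplication induces a Lie bracket of degree $n$ on $R_\natural$, and an action of $R_\natural$ on $R$ by Poisson derivations.
\end{enumerate}
\end{lemma}

For finite sums this is due to Van den Bergh. The passage to tame series is carried out in Appendix \ref{app}.

\subsection{Pre-Calabi-Yau structures}

Given an alphabet $\Gamma$, form $\overline\Gamma$ by adding for each letter $x$ a letter $x^*$ of the opposite direction and the opposite type, with $|x|+|x^*|=1-e$. The rule $\langle x^*,x\rangle=1$ defines a Darboux pairing of degree $e-1$ on $\overline\Gamma$. We denote its double bracket by $\lsb-,-\rsb$, and the associated Lie bracket and action by $\{-,-\}$.

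Let $\g=\g(\Gamma)\subset R(\overline\Gamma)_\natural$ consist of the series whose words have length at least two and contain at least one star. We regrade it so that a word of degree $m$ has degree $m+e-1$. Then $\g$ is a graded Lie algebra. Write $\g_N^{(j)}$ for the part of length $N$ with $j$ stars, and use the same indices for components of elements. We have
\[
\{\g_N^{(i)},\g_{N'}^{(j)}\}\subset\g_{N+N'-2}^{(i+j-1)} .
\]
An element $\theta\in\g^{(1)}$ is determined by the derivation $\{\theta,-\}$ of $R(\Gamma)$.

\begin{definition}[Pre-Calabi-Yau structure; \cite{KTV1}]
A \emph{pre-Calabi-Yau structure of dimension $d$} on $\Gamma$ is an element $W\in\g$ of degree one with $\{W,W\}=0$. Its \emph{differential} is the derivation $Q=\{W^{(1)},-\}$ of $R(\Gamma)$. A pre-Calabi-Yau structure on an A$_\infty$ category $\A$ is one on $\Gamma_\A$ whose differential is that of $B(\A)^\vee$.
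\end{definition}

For $\Gamma_\A$, read the unstarred letters as inputs and the starred ones as outputs. Tameness says that each tuple of inputs gives a finite sum of outputs. Thus $\g^{(j)}$ consists of the cyclically invariant higher Hochschild cochains with $j$ outputs, curvature terms omitted, and $\{-,-\}$ is the necklace bracket. This recovers the definition of \cite{KTV1}; see also \cite{IKV,Ye}. The component $W^{(2)}$ is a double bracket, and the $W^{(j)}$ with $j\ge3$ are the homotopies for its Jacobi identity.

A \emph{gauge transformation} is a finite composite of automorphisms $\exp(\ad G)$ of $\g$, where $G$ has degree zero and is of one of two kinds:
\begin{itemize}
\item all words of $G$ have length at least three;
\item $G$ has length two, and $\{G,-\}$ squares to zero on letters.
\end{itemize}
In both cases the exponential is a finite sum in each length. Taking one-star parts is a homomorphism of Lie algebras. Hence $\exp\{G^{(1)},-\}$ is an isomorphism between the DG algebras of $W$ and of $\exp(\ad G)W$.

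\begin{definition}[Stabilization]
Let $W$ be a pre-Calabi-Yau structure on $\Gamma_0$. Let $D$ be a family of acyclic complexes $D(X,Y)$ of at most countable dimension, indexed by pairs of vertices. Form $\Gamma$ by adding bases of these complexes to $\Gamma_0$ as discrete letters. Let $L_D\in\g_2^{(1)}$ act as the differential of $D$ on the new letters and as zero on the old ones. The \emph{stabilization} of $W$ by $D$ is the pre-Calabi-Yau structure $W+L_D$ on $\Gamma$. We also call its DG algebra $R(\Gamma)$ a stabilization of $R(\Gamma_0)$.
\end{definition}

The reduced bar construction of a unital category is acyclic, so quasi-isomorphism is too coarse a relation between dual bar constructions. We use isomorphism after stabilization instead.

\begin{lemma}\label{lem:euler}
For a stabilization there is $K\in\g_2^{(1)}$ such that $E=\{W+L_D,K\}$ acts on each word of $\overline\Gamma$ as multiplication by the number of its letters from $D$ minus the number of starred letters from $D$. Consequently, setting the new letters to zero gives quasi-isomorphisms $R(\Gamma)\to R(\Gamma_0)$ and $R(\Gamma)_\natural\to R(\Gamma_0)_\natural$.
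\end{lemma}

\begin{proof}
Choose a contraction $c$ of $D$. Let $K=\sum_y\pm c(y)y^*$ be the element acting as $c$ on the new letters $y$ and as zero on the old ones. It is tame, because $y^*$ is compact and $c(y)$ is a finite sum. We have $\{W,K\}=0$, and $\{L_D,K\}$ acts as the identity on each $y$, hence as $-1$ on each $y^*$.

The differential of $R(\Gamma)$ preserves the number $m$ of new letters in a word. For $m\geq 1$, the map $m^{-1}\{K,-\}$ contracts the corresponding part of $R(\Gamma)$ and of $R(\Gamma)_\natural$.
\end{proof}

Next we identify the pre-Calabi-Yau structures that are strict. For $r\in\g_2^{(2)}$ of degree one, put $\delta=\{r,-\}$ and
\begin{equation}\label{eq:derived}
\ldb f,g\rdb_r=(-1)^{|f|+e}\lsb\delta f,g\rsb,\qquad f,g\in R(\Gamma).
\end{equation}
This has degree $e$, obeys the Leibniz rule and is constant on letters. Skew-symmetry follows by applying the Poisson derivation $\delta$ to $\lsb f,g\rsb=0$.

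Each Darboux pairing of degree $e$ on $\Gamma$ arises from a unique such $r$, of the form $\sum c_x\,x^*(x^\dagger)^*$ with one non-zero term for each orbit of $\dagger$. Indeed, if $x=x^\dagger$ then $|x|$ is odd and $|x^*|$ is even, so the cyclic word $x^*x^*$ is non-zero. The series is tame because each term contains a compact letter, and this letter determines the term. We then call $r$ a \emph{Darboux element}. In this case \eqref{eq:derived} is the bracket \eqref{eq:bracket}.

\begin{lemma}\label{lem:strict}
Let $r$ be a Darboux element and let $\theta\in\g^{(1)}$. If $\{r,\theta\}=0$, then $\{\theta,-\}$ is a Poisson derivation for $\ldb-,-\rdb_r$. The converse holds if $\theta$ has length two. In particular, a pre-Calabi-Yau structure of the form $W=W^{(1)}+r$ makes $R(\Gamma)$ a DG double Poisson algebra of degree $e$.
\end{lemma}

\begin{proof}
Let $T=\{\theta,-\}$ and $\rho=\{\theta,r\}$. The derivation $T$ is Poisson for $\lsb-,-\rsb$, and $T\delta=(-1)^{|T|}\delta T+\{\rho,-\}$. Hence
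\[
T\ldb f,g\rdb_r-\ldb Tf,g\rdb_r-(-1)^{|T|(|f|+e)}\ldb f,Tg\rdb_r=(-1)^{|f|+e}\lsb\{\rho,f\},g\rsb .
\]
This proves the first claim. If $\theta$ has length two, then $\rho\in\g_2^{(2)}$, and the values of the right side on letters are non-zero multiples of the coefficients of $\rho$. This proves the converse. Finally, the one-star and two-star parts of $\{W,W\}=0$ say that $Q^2=0$ and $\{W^{(1)},r\}=0$.
\end{proof}

We say that such a $W$ is in \emph{Darboux form}.

\begin{remark}\label{rem:restrict}
Given a set of vertices, delete all words that visit a vertex outside it. Every vertex of the two input words in \eqref{eq:bracket} is visited by one of the output words. Deletion therefore respects products, double brackets and Lie brackets. So pre-Calabi-Yau structures, stabilizations, gauge transformations and Darboux forms all restrict to full subcategories.
\end{remark}

\subsection{Construction of the double bracket}

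We begin with the Poincar\'e lemma. Its prototype is the fact that a matrix indexed by $\mathbb N\times\mathbb N$ is the sum of one with finite rows and one with finite columns.

\begin{lemma}\label{lem:poincare}
Let $r$ be a Darboux element and $\delta=\{r,-\}$. If $\theta\in\g_N^{(j)}$ with $j\ge2$ and $\delta\theta=0$, then $\theta=\delta G$ for some $G\in\g_N^{(j-1)}$.
\end{lemma}

\begin{proof}
For a letter $x$ of $\Gamma$, put $\hat x=\delta x$. This is a non-zero multiple of $(x^\dagger)^*$, so we may take the $x$ and the $\hat x$ as the letters of $\overline\Gamma$. The letter $\hat x$ has the same source and target as $x$, and $\delta\hat x=0$.

Call $x$ \emph{mixed} if one of $x,x^\dagger$ is compact, and \emph{pure} otherwise. If $x$ is mixed, then $\hat x$ has the same type as $x$. If $x$ is pure, then $x$ is discrete and $\hat x$ is compact. Label the letters between each two vertices by distinct natural numbers $\ell(x)$. Choose a total order on all the letters of $\Gamma$ in which the mixed letters precede the pure ones, and $\ell$ is non-decreasing on the pure ones.

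Let $\iota_x$ be the derivation of degree $-1$ which sends $\hat x$ to $x$ and kills the other letters. Then $\delta\iota_x+\iota_x\delta$ multiplies a word by the number of occurrences of $x$ and $\hat x$ in it. For a cyclic word $w$, let $x(w)$ be the least letter occurring in $w$, with or without a hat, and let $n(w)$ be the number of these occurrences. Put
\[
h(w)=\frac1{n(w)}\,\iota_{x(w)}(w).
\]
Neither $\delta$ nor $h$ changes the multiset of letters obtained by forgetting hats, and only finitely many words share such a multiset. So both maps are defined on arbitrary formal series of cyclic words of length $N$, and $\delta h+h\delta=\mathrm{id}$. Thus $\theta=\delta(h\theta)$. It remains to prove that $h\theta$ is tame.

Fix an itinerary and a finite set $F$ of compact letters of $\overline\Gamma$. Let $w'$ be a word of $h\theta$ with this itinerary and with all its compact letters in $F$. It comes from a word $w$ of $\theta$ by removing the hat from one occurrence of $\hat x$, where $x=x(w)$. The only possible compact letter of $w$ outside $F$ is $\hat x$.

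Suppose that $x$ is mixed and $\hat x$ is compact. Then $x$ is compact and occurs in $w'$, so $x\in F$.

Suppose that $x$ is pure. Then all the letters underlying $w$ are pure, because $x$ is the least. Since $j\ge2$, the word $w'$ still contains some $\hat y$. This letter is compact, so $\hat y\in F$, and $\ell(x)\le\ell(y)$. As the itinerary is fixed, there are only finitely many choices for $x$.

In both cases the compact letters of $w$ lie in a finite set depending only on $F$ and the itinerary. Since $\theta$ is tame, there are finitely many such $w$, and hence finitely many $w'$.
\end{proof}

For a pre-Calabi-Yau structure on $\A$, the component $W_2^{(2)}$ is a family of tensors
\[
r_{X,Y}\in\A(X,Y)\otimes\A(Y,X).
\]
A tensor in $U\otimes U'$ is \emph{perfect} if it induces an isomorphism $U^\vee\to U'$. In that case $U$ and $U'$ are finite dimensional.

\begin{theorem}[Theorem \ref{thm:B}]\label{thm:darboux}
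Let $W$ be a pre-Calabi-Yau structure of dimension $d$ on an A$_\infty$ category $\A$ whose morphism spaces have at most countable dimension. Then, for a suitable choice of bases, some stabilization of $W$ is gauge equivalent to a structure in Darboux form. In particular, this stabilization of $B(\A)^\vee$ is a DG double Poisson algebra of degree $d-2$, whose bracket is \eqref{eq:bracket} in suitable free generators.

If $\A$ is minimal, no letters are added between objects $X$ and $Y$ for which $r_{X,Y}$ is perfect.
\end{theorem}

\begin{proof}
Steps 1 and 2 normalize the part of length two, and Step 3 removes the higher brackets.

\medskip\noindent\emph{Step 1: choice of bases.}
Write $W_2=L_0+r_0$, with one and two stars respectively. Then $\partial=\{L_0,-\}$ is dual to $m_1$, and $\{L_0,r_0\}=0$. Split each complex $\A(X,Y)$ as the sum of its cohomology $H(X,Y)$ and an acyclic complex. By the K\"unneth formula, and averaging over $\mathbb Z/2$ when $X=Y$, we can write
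\[
r_0=r_H+\{L_0,s_0\},\qquad s_0\in\g_2^{(2)},
\]
where the components of $r_H$ lie in $H(X,Y)\otimes H(Y,X)$. Applying $\exp(\ad s_0)$, we may assume that $r_0=r_H$.

Each component of $r_H$ has finite rank. We can therefore choose bases of the $H(X,Y)$ in which
\[
r_H=\sum c_x\,x^*(x^\dagger)^*,\qquad c_x\neq0,
\]
where $\dagger$ is an involution on a set of letters that is finite between any two vertices. For $X\ne Y$ this is a minimal expression of a tensor. For $X=Y$ we use dual bases in complementary degrees, and an orthogonal or symplectic basis in the middle degree. Call these letters \emph{paired}, and declare them discrete; this does not affect tameness. For the acyclic summands choose bases made of pairs $b,m_1b$.

Let $Z$ be the space of finite linear combinations of the letters that are not paired. Then $\partial$ kills the paired letters and preserves $Z$. Its matrix has at most one non-zero entry in each row and column.

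\medskip\noindent\emph{Step 2: attaching half-lines.}
Let $C$ be the cellular chain complex of $[0,\infty)$. It has vertices $v_0,v_1,\dots$ in degree $0$ and edges $u_1,u_2,\dots$ in degree $-1$, with $\partial u_i=v_i-v_{i-1}$. Put $P=Z\otimes C$, with basis the letters $z\otimes v_i$ and $z\otimes u_i$, and identify $z\otimes v_0$ with $z$.

For each letter $p$ of $P$, introduce a letter $p^\dagger$ of the opposite direction and of degree $-e-|p|$, with $\langle p,p^\dagger\rangle=1$. Let $P^\dagger$ be the span of these letters. The matrix of $\partial$ on $P$ has finite rows and columns. So there is a unique differential on $P^\dagger$, a signed transpose, for which the pairing is invariant. Up to a shift, $P^\dagger$ is the tensor product of the span of the dual basis of $Z$ with the compactly supported cochains of $[0,\infty)$. The latter complex is acyclic, and hence so is $P^\dagger$.

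Let $\Gamma$ consist of the paired letters and the letters of $P$ and $P^\dagger$. The letters $z\otimes v_0$ are compact, and all others are discrete. Then $\Gamma$ has a Darboux pairing, with Darboux element $r=r_H+r_P$, where $r_P$ is the part pairing $P$ with $P^\dagger$. Let $L\in\g_2^{(1)}$ be the element acting as $\partial$ on all letters. It is $L_0$ plus terms $\pm(\partial y)y^*$ with $y^*$ compact, so it is tame. By Lemma \ref{lem:strict} we have $\{L,r\}=0$. Clearly $\{L,r_H\}=0$, so $\{L,r_P\}=0$ as well.

The new letters form a basis of the acyclic complex
\[
D=\bigl(Z\otimes(C/kv_0)\bigr)\oplus P^\dagger .
\]
Stabilize $W$ by $D$. The part of length two becomes $L_0+L_D+r_H$. Consider the substitution
\[
z\otimes v_i\longmapsto z\otimes v_i-z\qquad(i\ge1),
\]
fixing the other letters of $\Gamma$. It intertwines the differential given by $L_0+L_D$ with the one given by $L$. It equals $\exp\{\Theta,-\}$ for
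\[
\Theta=\sum_{z}\sum_{i\ge1}\pm z\,(z\otimes v_i)^* .
\]
This series involves only compact letters, so it is tame. Moreover $\{\Theta,-\}$ squares to zero on the letters of $\overline\Gamma$, and it kills $r_H$. After applying $\exp(\ad\Theta)$, the part of length two is therefore $L+r_H$.

Now $P^\dagger$ is an acyclic direct summand for $L$. Apply Lemma \ref{lem:euler} to $L$ and this summand, obtaining $K$ and $E=\{L,K\}$. Each word of $r_P$ contains exactly one starred letter from $P^\dagger$, and no unstarred letter. With $s=\{K,r_P\}\in\g_2^{(2)}$ we get
\[
-r_P=\{E,r_P\}=\{L,s\}.
\]
Applying $\exp(\ad s)$ changes the part of length two to $L+r_H-\{L,s\}=L+r$.

\medskip\noindent\emph{Step 3: removing the higher brackets.}
We now have a structure $W$ on $\Gamma$ with $W_2=L+r$. Let $N\ge3$, and suppose that $W_3,\dots,W_{N-1}$ have only one-star components. The part of length $N$ of $\{W,W\}=0$ reads
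\[
\{L,W_N\}+\delta W_N=-\frac12\sum_{\substack{a+b=N+2\\ a,b\ge3}}\{W_a,W_b\},
\]
and its right side has one star. Let $j\le N$ be the largest number of stars occurring in $W_N$, and suppose that $j\ge2$. The component of the equation with $j+1$ stars is $\delta W_N^{(j)}=0$. By Lemma \ref{lem:poincare}, $W_N^{(j)}=\delta G$ for some $G\in\g_N^{(j-1)}$ of degree zero.

Apply $\exp(\ad G)$. This leaves the components of length less than $N$ unchanged, and replaces $W_N$ by $W_N-\delta G-\{L,G\}$, which has at most $j-1$ stars. After finitely many such moves $W_N$ has one star, and we pass to $N+1$.

Only finitely many of these transformations affect any given length. By the Baker-Campbell-Hausdorff formula, their composite is $\exp(\ad G_\infty)$ for a tame series $G_\infty$ of words of length at least three. The resulting structure is $W^{(1)}+r$, and Lemma \ref{lem:strict} applies to it.

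Finally, suppose that $\A$ is minimal and $r_{X,Y}$ is perfect. Then all letters between $X$ and $Y$, in both directions, are paired. Hence $D(X,Y)=D(Y,X)=0$.
\end{proof}

Step 3 loses no information, and its outcome does not depend on the choices made in it. To state this, let $\z=\ker(\delta:\g^{(1)}\to\g^{(2)})$. By Lemma \ref{lem:strict}, $\z$ acts on $R(\Gamma)$ by Poisson derivations.

\begin{proposition}\label{prop:unique}
Fix a Darboux element $r$, and $L\in\z_2$ of degree one with $\{L,L\}=0$. Consider the pre-Calabi-Yau structures on $\Gamma$ with $W_2=L+r$. The natural map
\[
\{\text{structures in Darboux form}\}/\exp(\z_{\ge3})\longrightarrow
\{\text{all structures}\}/\exp(\g_{\ge3})
\]
is a bijection, where the exponentials are taken of elements of degree zero. In particular, two such Darboux forms related by $\exp(\g_{\ge3})$ give isomorphic DG double Poisson algebras.
\end{proposition}

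\begin{proof}
Give $\g_{\ge3}$ the differential $\{L,-\}+\delta$. Then $\z_{\ge3}$ is a DG Lie subalgebra, and the two sets in the statement are the sets of gauge classes of Maurer-Cartan elements of $\z_{\ge3}$ and $\g_{\ge3}$.

For each $N$, Lemma \ref{lem:poincare} says that
\[
0\to\z_N\to\g_N^{(1)}\xrightarrow{\ \delta\ }\g_N^{(2)}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\g_N^{(N)}\to0
\]
is exact. So $\z_N\to\g_N$ is a quasi-isomorphism. Filter both Lie algebras by letting $F_n$ be the part of length at least $n+2$, for $n\geq1$. These filtrations are complete and compatible with the bracket, and the inclusion is a quasi-isomorphism on each $F_n$. By the Goldman-Millson theorem, in the form of \cite[Theorem 1.1]{DR}, such a morphism induces a bijection on gauge classes of Maurer-Cartan elements.

The last assertion follows because $\exp(\z_{\ge3})$ acts on $R(\Gamma)$ by automorphisms of the double Poisson algebra.
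\end{proof}

\begin{corollary}\label{cor:lie}
In Theorem \ref{thm:darboux}, the cyclic series of positive length in $\Gamma$ form a DG Lie algebra of degree $d-2$. It is quasi-isomorphic as a complex to the cyclic cochain complex of $\A$, graded by the degrees of cyclic words.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:bracket} and \ref{lem:strict}, $R(\Gamma)_\natural$ is a DG Lie algebra. The series of empty words are central cocycles, and we divide by them. By Lemma \ref{lem:euler}, the quotient is quasi-isomorphic to the part of $(B(\A)^\vee)_\natural$ of positive length. In characteristic zero this is the cyclic cochain complex; see \cite[\S2.1]{CHSY}.
\end{proof}

\section{Wrapped Fukaya category of Liouville manifolds}\label{sec:fuk}

We recall the two known results that supply a pre-Calabi-Yau structure, deduce the main theorem, and end with examples.

\subsection{The wrapped Fukaya category and its Calabi-Yau structure}

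Let $M$ be a Liouville manifold of dimension $2d$ with $c_1(M)=0$, and fix a trivialization of its canonical bundle. The objects of the wrapped Fukaya category \cite{AS,Ga} are exact, graded, spin Lagrangians which are conical at infinity. The morphism complexes are spanned by countable sets of Hamiltonian chords, and their cohomology is denoted by $HW^\bullet(L,L')$. If $L$ is closed, then $HW^\bullet(L,L')$ is finite dimensional for every $L'$. The closed Lagrangians form a full subcategory quasi-isomorphic to $\Fuk(M)$. We let $\Wr$ be a strictly unital minimal model of the wrapped category.

One calls $M$ \emph{non-degenerate} if the open-closed map from the Hochschild homology of $\Wr$ to symplectic cohomology hits the unit. Weinstein manifolds are non-degenerate \cite{CDGG}.

A cohomologically unital A$_\infty$ category $\A$ is \emph{smooth} if its diagonal bimodule is perfect. Its inverse dualizing bimodule is given by Hochschild cochains:
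\[
\A^!(X,X')=\mathrm{CH}^\bullet\bigl(\A,\;\A(X,-)\otimes\A(-,X')\bigr).
\]
If $\A$ is smooth, bimodule morphisms $\A^![d]\to\A$ correspond to Hochschild cycles. The morphism attached to a cycle is the cap product with it, followed by the multiplication map
\[
\A(X,-)\otimes_\A\A(-,X')\to\A(X,X').
\]
A \emph{smooth Calabi-Yau structure} of dimension $d$ is a negative cyclic class whose underlying Hochschild class gives a quasi-isomorphism $\A^![d]\to\A$.

In the other direction, the component $W^{(2)}$ of a pre-Calabi-Yau structure is a bimodule morphism $\A\to\A^![d]$. On cohomology it is $a\mapsto a\cdot\kappa_X$ for $a\in\A(X,X')$. Here the cocycle $\kappa_X\in\A^!(X,X)$ is the part of $W^{(2)}$ with no inputs on one side, that side being labelled by $X$. The components of $\kappa_X$ of length zero are the $r_{X,Y}$. The structure is \emph{non-degenerate} if this morphism is a quasi-isomorphism. For these descriptions see \cite[\S4]{KTV1} and \cite[\S2]{KTV2}.

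\begin{theorem}[Ganatra {\cite[Theorem 3]{Ga}}]\label{thm:Ga}
If $M$ is non-degenerate, its wrapped Fukaya category is smooth and has a canonical smooth Calabi-Yau structure of dimension $d$.
\end{theorem}

\begin{theorem}[Kontsevich-Takeda-Vlassopoulos \cite{KTV2}]\label{thm:KTV}
Let $\A$ be a strictly unital smooth A$_\infty$ category with a smooth Calabi-Yau structure of dimension $d$. Then $\A$ has a pre-Calabi-Yau structure of dimension $d$ whose component $W^{(2)}$ is inverse to the Calabi-Yau morphism. In particular, this structure is non-degenerate.
\end{theorem}

\subsection{Proof of the main theorem}

We need two consequences of non-degeneracy. First we spell out the equation $\{W^{(1)},r\}=0$ for $r\in\g_2^{(2)}(\Gamma_\A)$. Write $r=r'\otimes r''$ for the relevant component of $r$, and let $m$ denote the A$_\infty$ operations, with arguments in path order. The equation says that, for all composable strings $\mathbf a$ and $\mathbf b$, possibly empty,
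\begin{equation}\label{eq:inv}
m(\mathbf a,r',\mathbf b)\otimes r''=\pm\, r'\otimes m(\mathbf b,r'',\mathbf a).
\end{equation}

\begin{lemma}\label{lem:nondeg}
Let $W$ be a non-degenerate pre-Calabi-Yau structure on a smooth category $\A$.
\begin{enumerate}
\item Let $X$ be an object such that $H^\bullet\A(X,Y)$ is finite dimensional for all $Y$. Then the cohomology class of $r_{X,Y}$ is perfect for all $Y$.
\item If $W=W^{(1)}+r$ with $r\in\g_2^{(2)}$, then all the spaces $H^\bullet\A(X,Y)$ are finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal M=\A(X,-)^\vee$, and let $\mathcal P_{X'}=\A(-,X')$ be the representable modules. By the finiteness assumption, the map $\A(X,-)\otimes\mathcal P_{X'}\to\mathrm{Hom}_k(\mathcal M,\mathcal P_{X'})$ is a quasi-isomorphism of bimodules. Hence
\[
\A^!(X,X')\simeq\mathrm{hom}_{\mathrm{mod}\,\A}(\mathcal M,\mathcal P_{X'}).
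\]
Under this identification $\kappa_X$ is a module morphism $\mathcal M\to\mathcal P_X[d]$, whose linear term at $Y$ is contraction with $r_{X,Y}$. By non-degeneracy and the Yoneda lemma, composition with $\kappa_X$ induces a quasi-isomorphism on morphisms into each $\mathcal P_{X'}$. So the cone of $\kappa_X$ has no non-zero morphisms, in any degree, to representable modules.

A module with finite dimensional cohomology at each object over a smooth category is perfect \cite[Lemma 2.8]{TV}. Thus $\mathcal M$ is perfect, and so is the cone. The cone therefore has no non-zero morphisms to itself, and is acyclic. It follows that the linear term of $\kappa_X$ is a quasi-isomorphism.

(2) Let $I(X,Y)\subset\A(X,Y)$ be the smallest subspace with $r_{X,Y}\in I(X,Y)\otimes\A(Y,X)$. It is finite dimensional. Applying linear functionals to the second factor of \eqref{eq:inv} shows that $m(\mathbf a,c,\mathbf b)\in I$ whenever $c\in I$. So $I$ is a sub-bimodule of $\A$.

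Since $W^{(2)}=r$, the cocycle $\kappa_X$ consists only of the tensors $r_{X,Y}$. The action of $a\in\A(X,X')$ affects only the second tensor factor. Hence $a\cdot\kappa_X$ lies in the subcomplex
\[
\mathrm{CH}^\bullet\bigl(\A,\;I(X,-)\otimes\A(-,X')\bigr)\subset\A^!(X,X').
\]
The inverse of $W^{(2)}$ is the cap product with a Hochschild cycle followed by multiplication, and it sends this subcomplex into $I(X,X')$. So every class in $H^\bullet\A(X,X')$ has a representative in $I(X,X')$.
\end{proof}

\begin{theorem}[Theorem \ref{thm:A}]\label{thm:wrapped}
Let $M$ be a non-degenerate Liouville $2d$-manifold with $c_1(M)=0$. Let $W$ be the pre-Calabi-Yau structure on $\Wr$ given by Theorems \ref{thm:Ga} and \ref{thm:KTV}.
\begin{enumerate}
\item A stabilization of $W$ by an acyclic complex $D$ is gauge equivalent to a Darboux form. The corresponding stabilization $R$ of $B(\Wr)^\vee$ is a DG double Poisson algebra of degree $d-2$, with bracket \eqref{eq:bracket}.
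\item We have $D(L,L')=D(L',L)=0$ whenever $L$ is closed. Deleting the words that visit a non-compact Lagrangian gives a surjection of DG double Poisson algebras $R\to B(\mathcal F)^\vee$. Here $\mathcal F$ is a cyclic minimal model of $\Fuk(M)$, and the bracket on $B(\mathcal F)^\vee$ is the one defined by its pairing, as in \cite{CHSY}.
\item Suppose that some $HW^\bullet(L,L')$ is infinite dimensional. Then no A$_\infty$ category quasi-equivalent to $\Wr$ has a non-degenerate pre-Calabi-Yau structure of the form $W^{(1)}+r$ with $r\in\g_2^{(2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The morphism spaces of $\Wr$ have at most countable dimension, so (1) follows from Theorem \ref{thm:darboux}.

If $L$ is closed, Lemma \ref{lem:nondeg}(1) shows that $r_{L,L'}$ is perfect for every $L'$. By the last assertion of Theorem \ref{thm:darboux}, no new letters begin or end at $L$. Now restrict the whole construction to the closed Lagrangians, using Remark \ref{rem:restrict}. The stabilization becomes trivial. The gauge transformation becomes an A$_\infty$ isomorphism from the full subcategory of $\Wr$ on the closed Lagrangians to a minimal category $\mathcal F$. The Darboux form restricts to a structure $W^{(1)}+r$ on $\mathcal F$ in which all the $r_{L,L'}$ are perfect.

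Let $(-,-)$ be the pairing inverse to these tensors. Pairing the two factors of \eqref{eq:inv} with morphisms $p$ and $q$ gives
\[
(p,m(\mathbf a,q,\mathbf b))=\pm\,(q,m(\mathbf b,p,\mathbf a)).
\]
This is the cyclic invariance of $\mathcal F$. The bracket \eqref{eq:bracket} inserts dual basis vectors for this pairing into the two arguments, which is the bracket of \cite{CHSY}. This proves (2).

Smoothness is invariant under quasi-equivalence, so (3) follows from Lemma \ref{lem:nondeg}(2), whose proof does not use countability.
\end{proof}

\begin{corollary}
For $M$ as above, the cyclic series of positive length in $R$ form a DG Lie algebra of degree $d-2$ which computes the cyclic cohomology of $\Wr$. It surjects as a DG Lie algebra onto the cyclic cochains of $\mathcal F$, with the bracket of \cite{CHSY}.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:lie} with Theorem \ref{thm:wrapped}(2).
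\end{proof}

By \cite[Corollary 1]{Ga}, this cohomology is, up to a shift, the dual of the $S^1$-equivariant symplectic cohomology of $M$.

\begin{remark}
Non-degeneracy of $M$ enters the existence statement only through Theorem \ref{thm:Ga}. Theorem \ref{thm:darboux} applies equally to any other Fukaya category for which a pre-Calabi-Yau structure is available, provided its morphism spaces have at most countable dimension. We do not prove that the double Poisson algebra is independent of the linear choices in Steps 1 and 2. Also, Theorem \ref{thm:wrapped}(3) concerns constant brackets only; we do not know when a non-constant strict bracket exists without stabilization.
\end{remark}

\subsection{Examples of cotangent bundles and Lefschetz fibrations}

Let $N$ be a closed, connected, spin $d$-manifold, not necessarily simply connected. Then $T^*N$ is Weinstein. By Abouzaid \cite{Ab}, the endomorphism algebra of a cotangent fibre in $\Wr$ is a model of the chain algebra $C_{-\bullet}(\Omega N)$ of the based loop space.

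Theorem \ref{thm:wrapped} gives one strict double Poisson algebra that includes both the fibre and the zero section. Restricting to the zero section gives the bracket of \cite{CHSY} for a cyclic model of its Floer cochains. Restricting to the fibre gives a strict double Poisson structure on a stabilization of the dual bar construction of a minimal model of $C_{-\bullet}(\Omega N)$. When $H_\bullet(\Omega N)$ is infinite dimensional, as for spheres and tori, Theorem \ref{thm:wrapped}(3) applies.

Our second example is in general not Calabi-Yau in either the smooth or the proper sense. Let $M^{2d}\to\mathbb C$ be an exact Lefschetz fibration, with $d\ge2$ and $c_1(M)=0$. Choose a distinguished basis $V_1,\dots,V_n$ of vanishing cycles in the fibre, with brane structures. The Fukaya-Seidel category is the directed subcategory of the Fukaya category of the fibre on these objects \cite{Se}.

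\begin{corollary}
The Fukaya-Seidel category has a minimal model $\A$ such that a stabilization of $B(\A)^\vee$ is a DG double Poisson algebra of degree $d-2$ with bracket \eqref{eq:bracket}. This structure is equivalent to the pre-Calabi-Yau structure induced by the Fukaya category of the fibre.
\end{corollary}

\begin{proof}
The pre-Calabi-Yau structure is Seidel's \cite{Se2}; we recall how to obtain it. By \cite[Theorem 2]{Ga} and \cite{KS}, the full subcategory on the $V_i$ has a cyclic minimal model $\mathcal B$ of dimension $d-1$. Let $\A\subset\mathcal B$ be spanned by the cohomological units and by the spaces $\mathcal B(V_i,V_j)$ with $i<j$.

The space $\mathcal B(V_i,V_i)=H^\bullet(S^{d-1})$ vanishes in negative degrees. So the operations $m_l$ with $l\ge3$ vanish on tuples of units, and so do the higher terms of an A$_\infty$ isomorphism to a strictly unital model. Hence $\A$ is a subcategory, and it is a minimal model of the directed category.

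The subspace $\A$ is isotropic. It has an isotropic complement, spanned by the top classes of the $V_i$ and the spaces $\mathcal B(V_i,V_j)$ with $i>j$. This identifies the letters of $\mathcal B$ with those of $\overline\Gamma_\A$. Let $W$ be the cyclic potential of $\mathcal B$, whose term of length $l+1$ is $(m_l(-,\dots,-),-)/(l+1)$. The A$_\infty$ relations say that $\{W,W\}=0$. Since $\A$ is an isotropic subcategory, every word of $W$ contains a star. Thus $W$ is a pre-Calabi-Yau structure of dimension $d$ on $\A$, and Theorem \ref{thm:darboux} applies.
\end{proof}

Here $\Gamma_\A$ is finite, so all letters may be taken to be discrete. The resulting algebra is simply the path algebra of a countable doubled quiver, completed with respect to length.

\appendix

\section{Proof of Lemma \ref{lem:bracket}}\label{app}

For finite linear combinations of words, \eqref{eq:bracket} is the unique double bracket with the given values on letters. The left side of the Jacobi identity is a derivation in each argument \cite[Proposition 2.3.1]{VdB}. It vanishes on letters, because the bracket of two letters is a constant, so it vanishes identically. Assertion (2) is then \cite[\S2.4]{VdB}; for the graded signs see \cite[\S2.7]{VdB} and \cite{BCER}.

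To pass to series, let $S$ and $T$ be tame sets of words. Fix a pair of itineraries and a finite set $F$ of compact letters. Consider the quadruples $(w,w',i,j)$ with
\[
w=x_1\cdots x_p\in S,\qquad w'=y_1\cdots y_q\in T,\qquad y_j=x_i^\dagger,
\]
for which the corresponding term of \eqref{eq:bracket} has the given itineraries and has all its compact letters in $F$. We claim that there are finitely many.

The positions $i,j$ and the itineraries of $w,w'$ are recovered by cutting each of the two given itineraries at one vertex. There are finitely many ways to do this, and we fix one. All letters of $w$ and $w'$ other than $x_i$ and $y_j$ appear in the output. At least one of $x_i,y_j$ is discrete, and by symmetry we may assume that $x_i$ is. Then all compact letters of $w$ lie in $F$, so there are finitely many choices of $w$. Each choice determines $y_j$. The compact letters of $w'$ lie in $F\cup\{y_j\}$, so there are finitely many choices of $w'$. This proves the claim.

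It follows that each coefficient of the bracket of two tame series is a finite sum. Moreover, the set of all pairs of words that arise, before any cancellation, is tame. The same statements hold for concatenation and rotation of words, since a word can be cut in only finitely many ways. They also hold, by the same argument, when the bracket is applied to one factor of a tame series of pairs.

These operations can therefore be iterated. In each identity asserted in Lemma \ref{lem:bracket}, the coefficient of a given word, pair or triple of words receives contributions from only finitely many tuples of input words. The identities for tame series thus follow from those for finite sums. \qed

\end{document}
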